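\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\vol}{vol}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}

\title[Singular binary forms and $2$-Selmer elements]{Exponential sums over singular binary forms, and $2$-Selmer elements with fewer bad primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the finite field Fourier transform of the singular binary forms of any degree $n\ge4$ as a signed point count on intersections of quadrics, and we find the optimal exponent for its $L_1$ norm. The same decomposition, combined with the geometry of numbers, raises the level of distribution of binary quartic discriminants from $1/3$ to $5/12$. This gives $\gg X^{5/6}/\log X$ nontrivial $2$-Selmer elements of elliptic curves of height less than $X$ whose minimal discriminant is squarefree with at most three prime factors. The previous record was four. If the discriminant is normalized as $4A^3+27B^2$ instead, we show that two prime factors suffice.
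\end{abstract}

\maketitle

\section{Introduction}

Let $V_n$ be the space of binary $n$-ic forms over $\F_q$. Let $\Phi$ be the characteristic function of the singular forms, meaning those which are zero or have a repeated factor. For a nontrivial additive character $\psi$ of $\F_q$, the distribution of these forms is measured by
\[
\widehat\Phi(f):=q^{-n-1}\sum_{h\in V_n}\Phi(h)\psi([h,f])\qquad(f\in V_n^*),
\]
where $[\cdot,\cdot]$ pairs $V_n$ with its dual. This transform has been computed one degree at a time:
\begin{itemize}
\item For $n=3$ it follows from work of Mori \cite{mori}, and its values are polynomials in $q^{-1}$.
\item For $n=4$ and prime $q>3$, Ishitsuka, Taniguchi, Thorne and Xiao \cite[Theorem 1.1]{ITTX} proved a formula whose generic value is $q^{-4}$ times the trace of Frobenius of an elliptic curve.
\item For $n=5$, Ishitsuka \cite{ish} obtained a formula from Waring decompositions. Wafik \cite{wafik} treated the doubly singular quintics.
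\end{itemize}

Our first result covers all $n\ge4$ and all finite fields. Write $\mu$ for the M\"obius function on binary forms.

\begin{thm}\label{thm:ff}
Let $n\ge4$. For $1\le k\le n/2$, let $Y_k^f\subset\PP(V_k)$ be the intersection of $n-2k+1$ quadrics given by the condition that $[d^2u,f]=0$ for all $u\in V_{n-2k}$. Then
\begin{equation}\label{eq:formula}
\widehat\Phi(f)=-\sum_{1\le k\le n/2}q^{-2k}\sum_{d\in Y_k^f(\F_q)}\mu(d),
\end{equation}
and
\begin{equation}\label{eq:L1}
\sum_{f\in V_n^*}|\widehat\Phi(f)|\ll_n q^{\frac12\lfloor (2n+2)/3\rfloor}.
\end{equation}
The exponent is optimal for every $n$. If $n\not\equiv1\pmod 3$, a matching lower bound holds for all $q$. If $n\equiv1\pmod3$, it holds as $q$ runs over the powers of any fixed, sufficiently large prime.
\end{thm}

For $n=4$ and generic $f$, the elliptic curve appears as the double cover of the conic $Y_2^f$ given by $\sqrt{\Disc(d)}$. The bound \eqref{eq:L1} is an analogue of the theorem of Balog and Ruzsa \cite{BR} on the exponential sum over squarefree integers, and the elementary part of our proof is modeled on theirs.

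\medskip
{\bf Sieve application: fewer prime factors.}
Every elliptic curve $E/\Q$ has a unique model $E_{A,B}\colon y^2=x^3+Ax+B$ with $A,B\in\Z$ and $p^6\nmid B$ whenever $p^4\mid A$. Its height is $H(E)=\max(4|A|^3,27B^2)$. Let $\Disc(E)$ be its minimal discriminant, and let $\Omega$ count prime factors.

\begin{thm}\label{thm:selmer}
We have
\[
\sum_{\substack{H(E)<X,\ \Omega(\Disc(E))\le3\\ \Disc(E)\text{ squarefree}}}\bigl(|\Sel_2(E)|-1\bigr)\gg\frac{X^{5/6}}{\log X}.
\]
\end{thm}

\begin{thm}\label{thm:forms}
There are $\gg X^{5/6}/\log X$ classes, under $\GL_2(\Z)$, of irreducible integral binary quartic forms of height less than $X$ whose discriminant is squarefree with at most three prime factors.
\end{thm}

Theorems 1.2 and 1.3 of \cite{ITTX} state the same bounds with four prime factors, and to our knowledge they have not been improved. They rest on a level of distribution $1/3$, obtained by Poisson summation. We reach $5/12$ in Theorem \ref{thm:level}. The term $k=1$ in \eqref{eq:formula} corresponds to a family of lattices, and we count points in these directly, following the idea of Daniel \cite{daniel} of averaging over shortest vectors. The new difficulty is that a short vector may have discriminant zero, and then lies in very many of the lattices.

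Two prime factors is the limit set by the parity problem for arguments which use only a level of distribution. We reach this limit if the discriminant is normalized as $4A^3+27B^2$, as it is up to sign in \cite{BS5}. The result then counts curves, and applies to all prime-order Selmer groups at once.

\begin{thm}\label{thm:two}
There are $\gg X^{5/6}/\log X$ curves $E=E_{A,B}$ with $H(E)<X$ and root number $-1$ for which $4A^3+27B^2$ is squarefree with at most two prime factors. Each of them has $\Sel_p(E)\ne0$ for every prime $p$.
\end{thm}

The proof combines the level of distribution $5/9$ for $ax^2+by^3$, which appears in Merikoski's work \cite{mer}, with the twist by $-1$ used by Wong \cite{wong} and by Bhargava and Shankar \cite{BS5}. These curves have $\Disc(E)=-16(4A^3+27B^2)$, so Theorem \ref{thm:two} does not contain Theorem \ref{thm:selmer}. We have not been able to replace $3$ by $2$ in Theorem \ref{thm:selmer}, nor to obtain prime discriminants.

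\medskip
{\bf Summary of the paper.}
Section \ref{sec:background} fixes notation and decomposes the singular set. Section \ref{sec:expsum} proves Theorem \ref{thm:ff}. Section \ref{sec:level}, which is independent of Section \ref{sec:expsum}, proves the level of distribution and a tail estimate. Section \ref{sec:ap} proves the other three theorems. Throughout, $\epsilon>0$ is arbitrarily small.

\section{The space of binary forms}\label{sec:background}

For a nonzero form $d$ over $\F_q$, put $\mu(d)=(-1)^r$ if $d$ is squarefree with $r$ irreducible factors, and $\mu(d)=0$ otherwise. Inverting the zeta function of $\PP^1$ gives
\begin{equation}\label{eq:zeta}
\sum_{k\ge0}t^k\sum_{d\in\PP(V_k)}\mu(d)=(1-t)(1-qt).
\end{equation}
For $n\ge4$ we have
\begin{equation}\label{eq:decomp}
\Phi=-\sum_{1\le k\le n/2}G_k,\qquad G_k(h):=\sum_{d\in\PP(V_k),\ d^2\mid h}\mu(d).
\end{equation}
This is M\"obius inversion for $h\neq0$, and it follows from \eqref{eq:zeta} for $h=0$.

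Write $V=V_4$, over any ring, and $f=a_0x^4+a_1x^3y+\dots+a_4y^4$. The action $\gamma\circ f=(\det\gamma)^{-2}f((x,y)\gamma)$ of $\PGL_2$ has the invariants
\begin{align*}
I&=12a_0a_4-3a_1a_3+a_2^2,\\
J&=72a_0a_2a_4+9a_1a_2a_3-27a_0a_3^2-27a_1^2a_4-2a_2^3.
\end{align*}
The height of $f$ is $\max(|I|^3,J^2/4)$. The polynomial $\Disc=(4I^3-J^2)/27$ has integer coefficients, and
\begin{equation}\label{eq:linear}
\Disc\equiv4a_2^3(4a_0a_2-a_1^2)a_4\pmod{(a_3,a_4)^2}.
\end{equation}
For real forms and vectors, $|\cdot|$ is the largest absolute value of a coefficient. For forms of bounded degree, $|gh|\asymp|g||h|$.

\section{Exponential sums and intersections of quadrics}\label{sec:expsum}

We prove Theorem \ref{thm:ff}. Put $N=n+1$ and $m=\lfloor N/3\rfloor$. Norms are taken with respect to counting measure, and implied constants may depend on $n$.

\subsection{The formula and the upper bound}
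For $d\in\PP(V_k)$, the annihilator $W_d\subset V_n^*$ of $d^2V_{n-2k}$ has dimension $2k$. Hence
\[
\widehat{G_k}(f)=q^{-2k}S_k(f),\qquad S_k(f):=\sum_{d\in\PP(V_k),\ f\in W_d}\mu(d).
\]
With \eqref{eq:decomp} this proves \eqref{eq:formula}. It also gives $\|\widehat{G_k}\|_1\ll q^k$.

The function $G_k$ is supported on $O(q^{N-k})$ points and is bounded away from the origin, and $|G_k(0)|\le q+1$ by \eqref{eq:zeta}. So Parseval's identity gives $\|\widehat{G_k}\|_2\ll q^{-k/2}$, whence $\|\widehat{G_k}\|_1\ll q^{(N-k)/2}$. Using the first bound for $k\le m$ and the second for $k>m$, we get $\|\widehat\Phi\|_1\ll q^m$ for $N=3m$ or $3m+1$, and $\|\widehat\Phi\|_1\ll q^{m+1/2}$ for $N=3m+2$. This is \eqref{eq:L1}.

\subsection{The lower bound for $N=3m$ and $N=3m+1$}
Since $\|\widehat\Phi\|_1\ge\Phi(0)=1$, we may take $q$ large. Let $R(f)$ be the number of squarefree $d\in\PP(V_m)$ with $f\in W_d$. Then $\sum_fR(f)=(1+o(1))q^{3m}$.

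If $\gcd(d,d')$ has degree $j$, then $d^2V_{n-2m}\cap d'^2V_{n-2m}$ has dimension $\max(0,N-4m+2j)$. So $W_d\cap W_{d'}$ has dimension $\max(4m-N,2j)$. There are $O(q^{2m-j})$ such pairs, and $(1+o(1))q^{2m}$ pairs in all. Therefore
\[
\sum_fR(R-1)\le(1+o(1))q^{6m-N}+O(q^{3m-1})\le(1+o(1))q^{3m}.
\]
If $d$ and $u$ are squarefree then $G_m(d^2u)=\pm1$, so Parseval's identity gives $\sum_fS_m^2\ge(1-o(1))q^{3m}$.

Since $|S_m|\le R$ and $S_m\equiv R\pmod2$, we have $(|S_m|-1)^2\le(R-1)^2$. Equivalently, $2|S_m|\ge S_m^2-R(R-1)+R$. Summing over $f$ shows that $\|\widehat{G_m}\|_1\gg q^m$.

The support of $\widehat{G_m}$ has $O(q^{3m})$ points. On it, each $\widehat{G_k}$ with $k\ne m$ has $L_1$ norm $O(q^{m-1/2})$, by the $L_1$ bound if $k<m$ and by the $L_2$ bound if $k>m$. Hence $\|\widehat\Phi\|_1\gg q^m$.

\subsection{The lower bound for $N=3m+2$}
Fix a large characteristic, and let $k=m+1$. The other terms of \eqref{eq:decomp} contribute $O(q^m)$, so it suffices to show that $\|S_k\|_1\gg q^{N+1/2}$.

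Let $\cS$ be the sign-isotypic part of the direct image of the constant $\ell$-adic sheaf under $(\PP^1)^k\to\PP(V_k)$. It is the middle extension of a tame rank one local system on the squarefree locus, and it vanishes off that locus. Its trace function is $(-1)^k\mu$.

Pull $\cS[N-k]$ back to the vector bundle $\{(d,h):d^2\mid h\}$, which has dimension $N-k$, and let $K$ be its direct image under the proper map to $V_n$. Then $K$ is pure and self-dual up to twist, with trace function $\pm G_k$. Away from the origin the map is finite and generically injective. The stalk of $K$ at the origin is $\bigwedge^kH^*(\PP^1)[N-k]$, which vanishes for $k\ge3$ and lies in degree $-1$ for $k=2$. Thus $K$ is the middle extension of a rank one local system, and so is a geometrically irreducible perverse sheaf.

The Fourier transform preserves perversity, geometric irreducibility and purity \cite{KL}. The stalk at $f$ of the transform of $K$ is $R\Gamma(Y_k^f,\cS)(-m)[N+1]$. Now $Y_k^f$ is the zero locus of a section of $\mathcal O(2)^{\oplus m}$ on $\PP^{m+1}$, and these sections generate the bundle. Apply Bertini's theorem in characteristic zero and spread out. For generic $f$, it follows that $Y_k^f$ is a smooth connected curve which meets the discriminant hypersurface transversally, in $2^{m+1}m\ge4$ points. So $\chi(Y_k^f,\cS)<0$, and the generic stalk is nonzero.

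On a dense open set $U\subset V_n^*$, the function $\pm S_k$ is therefore the trace function of a geometrically irreducible lisse sheaf, pure of weight one. Thus $S_k\ll q^{1/2}$ on $U$, and $\sum_{f\in U(\F_q)}S_k(f)^2\sim q^{N+1}$ by Deligne's Riemann hypothesis \cite{weil2}. This gives $\|S_k\|_1\gg q^{N+1/2}$ and proves Theorem \ref{thm:ff}.

\section{Level of distribution for the space of binary quartic forms}\label{sec:level}

In this section $q$ and $k$ denote squarefree positive integers coprime to $6$. Fix a closed bounded box $\cB\subset V(\R)$ of positive volume on which $\Disc\neq0$ and $a_0>0$. Fix $f_0\in V(\Z)$ and a modulus $M$ with no prime factor greater than $3$. For large $T$, put
\[
\cF=\{f\in V(\Z)\cap T\cB: f\equiv f_0\ (\mathrm{mod}\ M)\},\qquad Y=\vol(\cB)T^5/M^5,
\]
and let $g(q)=\prod_{p\mid q}(p^{-1}+p^{-2}-p^{-3})$. Discriminants on $\cF$ have size $T^6$, so the next theorem gives level $5/12$.

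\begin{thm}\label{thm:level}
For every $\kappa>0$ there is $\delta>0$ such that
\[
\sum_{q\le T^{5/2-\kappa}}\bigl|\#\{f\in\cF:q\mid\Disc(f)\}-g(q)Y\bigr|\ll T^{5-\delta}.
\]
\end{thm}

The same method gives a tail estimate, for which \cite{ITTX} relied on work of Shankar, Shankar and Wang.

\begin{prop}\label{prop:tail}
For some $\delta>0$, only $O(T^{5-\delta})$ forms $f\in\cF$ have $p^2\mid\Disc(f)$ for some prime $p>T^{1/2}$.
\end{prop}

\subsection{The lattices}
We may assume $\kappa\le1/4$. Put
\[
Q=T^{5/2-\kappa},\qquad\eta=\kappa/10,\qquad K=T^{\eta/10}.
\]
For $q\le Q$ and $\ell\in\PP^1(\Z/q\Z)$, define
\[
L=L(q,\ell)=\{f\in V(\Z):\nabla f(\ell)\equiv0\ (\mathrm{mod}\ q)\}.
\]
This is the lattice of forms with a double root at $\ell$ modulo $q$. It has index $q^2$, and summing over all these lattices we have $\sum_Lq^{-2}\ll\log T$.

Over $\F_p$, write \eqref{eq:decomp} as $\Phi=\rho_p+\sigma_p$, where $\rho_p=-G_1$ and $\sigma_p=-G_2$. Thus $\rho_p$ counts rational double roots. The function $\sigma_p$ is supported on scalar multiples of squares and has mean $-p^{-3}$. Also $|\sigma_p|\le1$, except that $\sigma_p(0)=-p$. Put $\sigma_k=\prod_{p\mid k}\sigma_p$.

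For nonsingular $f\in V(\Z)$ with content $c$, let
\[
\nu(f):=\prod_{p\ge5}\bigl(1+\rho_p(f)+|\sigma_p(f)|\bigr)\le4^{\omega(\Disc(f))}c,
\]
where $\omega$ counts distinct prime factors. Then $f$ lies in at most $\nu(f)$ of our lattices, and
\begin{equation}\label{eq:nu}
\sum_{|f|\le Z,\ \Disc(f)\ne0}\nu(f)^2\ll Z^\epsilon\sum_{c\le Z}c^2(Z/c)^5\ll Z^{5+\epsilon}.
\end{equation}

Let $\lambda_1\le\dots\le\lambda_5$ be the successive minima of $L$, attained by independent vectors $v_i$. By Minkowski's theorem $\prod\lambda_i\asymp q^2$, so $\lambda_1\ll q^{2/5}\le T^{1-4\eta}$. Call $L$ \emph{good} if $\lambda_5\le T^{1-\eta}$, and \emph{bad} otherwise.

Suppose that $L$ is good and that $m\le T^\eta$ is coprime to $q$. Each class modulo $m$ meets $L$ in a coset of $mL$, and $mL$ has a fundamental domain of diameter $O(mT^{1-\eta})$. So if $W$ is a function on $V(\Z/m\Z)$ with mean $\overline W$, then
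\begin{equation}\label{eq:good}
\sum_{f\in L\cap T\cB}W(f)=\frac{\vol(\cB)T^5}{q^2}\Bigl(\overline W+O\bigl(mT^{-\eta}\max|W|\bigr)\Bigr).
\end{equation}

\subsection{Exceptional forms}

\begin{lem}\label{lem:bad}
We have $\sum_{L\text{ bad}}q^{-2}\ll T^{-\eta+\epsilon}$. The number of $f\in T\cB$ lying in some bad lattice is $O(T^{5-\eta+\epsilon})$.
\end{lem}

\begin{proof}
Both $T^5/q^2$ and $\#(L\cap T\cB)$ are $O(n(L))$, where $n(L)=\prod_i(1+T/\lambda_i)$. Let $R=T^{1-2\eta}$, and let $j$ be the number of minima which are at most $R$. For bad $L$ we have $1\le j\le4$, and
\begin{equation}\label{eq:nL}
n(L)\ll T^\eta(T/R)^4\prod_{i\le j}(R/\lambda_i).
\end{equation}
We distinguish three cases.

\smallskip
\emph{Case 1: $\Disc$ is not identically zero on the span of $v_1,\dots,v_j$.}
Consider the forms $\sum_{i\le j}x_iv_i$ with integers $|x_i|\le7R/\lambda_i$. They have size $O(R)$. Each $x_i$ takes at least $15$ values and $\Disc$ has degree $6$, so at least $3/5$ of these forms are nonsingular, by the Schwartz--Zippel lemma. By \eqref{eq:nu}, the sum of $\prod_{i\le j}(R/\lambda_i)$ over these lattices is $O(R^{5+\epsilon})$. So the sum of $n(L)$ is $\ll T^{4+\eta+\epsilon}R=T^{5-\eta+\epsilon}$.

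\smallskip
\emph{Case 2: $v_1$ has a rational double root.}
Represent the root by a primitive $\xi\in\Z^2$, and put $l_\xi=\xi_2x-\xi_1y$. Then $v_1=l_\xi^2u$ with $u$ integral, and $|\xi|^2|u|\ll\lambda_1\ll q^{2/5}$.

If $\Disc(u)\ne0$, then $\ell\equiv\xi$ modulo $q'=q/(q,\Disc(u))$, and $q'\gg q/|u|^2\gg q^{1/5}|\xi|^2$.

If $\Disc(u)=0$, write $v_1=c\,l_\xi^2l_{\xi'}^2$ with $\xi'$ primitive. Then $q/(q,c)=q'q''$, where $\ell\equiv\xi\pmod{q'}$ and $\ell\equiv\xi'\pmod{q''}$. We have $q'q''\ge q/|c|\gg q^{3/5}|\xi|^2|\xi'|^2$. After exchanging the two roots if necessary, $q'\gg q^{3/10}|\xi|^2$.

Since $qV(\Z)\subset L$, we have $q\ge\lambda_5>T^{1/2}$. So in both subcases
\begin{equation}\label{eq:xi}
q'\mid q,\qquad\ell\equiv\xi\ (\mathrm{mod}\ q'),\qquad|\xi|^2\ll T,\qquad q'\gg T^{1/10}|\xi|^2.
\end{equation}
Summing over the pairs $(\xi,q')$ which satisfy the last two conditions gives $\sum q'^{-2}\ll T^{-1/10}\log T$. Summing also over $q/q'$ and over $\ell$ modulo $q/q'$, we see that these lattices contribute $O(T^{-1/10+\epsilon})$ to $\sum q^{-2}$.

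If $f\in L\cap T\cB$, then $\nabla f(\xi)$ is a nonzero vector in $q'\Z^2$ of size $O(T|\xi|^3)$. There are $O(T^2|\xi|^6/q'^2)$ such vectors. Two forms giving the same vector differ by $l_\xi^2u'$, with $u'$ integral and $|u'|\ll T/|\xi|^2$. So each vector arises $O(T^3/|\xi|^6)$ times. Thus each pair $(\xi,q')$ in \eqref{eq:xi} accounts for $O(T^5/q'^2)$ forms, and the total is $O(T^{5-1/10+\epsilon})$.

\smallskip
\emph{Case 3: all other bad lattices.}
Now $v_1=cd^2$, with $d$ a primitive irreducible quadratic form. Suppose $j\ge2$. Then $h=\gcd(v_1,v_2)$ is $1$ or $d$, and the pencil $(v_1+tv_2)/h$ has no base point. For all but finitely many $t$, its member is squarefree and coprime to $h$. This would put us in Case 1. So $j=1$, and \eqref{eq:nL} gives $n(L)\ll T^{1+7\eta}/|v_1|$.

The form $cd^2$ lies in at most $\sum_{q\le Q}2^{\omega(q)}(q,c)\ll QT^\epsilon$ lattices. Hence the sum of $n(L)$ is
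\[
\ll QT^{1+7\eta+\epsilon}\sum_{0<|c||d|^2\ll T}\frac1{|c||d|^2}\ll QT^{3/2+7\eta+2\epsilon}\ll T^4.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:squares}
Only $O(T^{5+\epsilon}K^{-1/2})$ forms $f\in V(\Z)\cap T\cB$ are, for some $k>K$, a scalar multiple of a square modulo every prime dividing $k$.
\end{lem}

\begin{proof}
Expanding a square shows that $k$ divides both
\[
F_1=a_1^3-4a_0a_1a_2+8a_0^2a_3\quad\text{and}\quad F_2=a_0a_3^2-a_1^2a_4.
\]
Discard the $O(T^4)$ forms with $a_0a_1a_3F_1=0$. The squarefree number $e=(k,a_1)$ divides $a_0a_3$. If $e>K^{1/2}$, choose $a_0,a_2,a_3,a_4$, then $e\mid a_0a_3$, and then the multiple $a_1$ of $e$. Otherwise choose $a_0,\dots,a_3$ and then $k\mid F_1$. The condition $k\mid F_2$ now fixes $a_4$ modulo $k/e>K^{1/2}$. In both cases the divisor bound gives the claim.
\end{proof}

Let $\cE$ be the union of the two sets of forms in these lemmas, so that $\#\cE\ll T^{5-\eta/20+\epsilon}$.

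\subsection{Proof of Theorem \ref{thm:level}}
Expand $\prod_p(\rho_p+\sigma_p)$ and its mean value. The sum in the theorem is at most
\[
\sum_{L=L(q,\ell)}\ \sum_{(k,q)=1}\ \Bigl|\sum_{f\in\cF\cap L}\sigma_k(f)-\frac{\mu(k)Y}{k^3q^2}\Bigr|.
\]
If $L$ is good and $k\le K$, apply \eqref{eq:good} with $m=Mk$ and $|\sigma_k|\le k$. These terms contribute $O(T^{5-\eta}K^3\log T)$.

In the other terms we bound the two parts separately. By Lemma \ref{lem:bad}, the expected values contribute $O(T^{5+\epsilon}(T^{-\eta}+K^{-2}))$. Every $f$ which contributes to the inner sums lies in $\cE$, and has total weight at most $\nu(f)$. By \eqref{eq:nu} and Cauchy--Schwarz, $\sum_{f\in\cE}\nu(f)\ll T^{5-\eta/40+\epsilon}$. \qed

\subsection{Proof of Proposition \ref{prop:tail}}
Take $\kappa=1/4$ and discard $\cE$. For each remaining $f$, all the lattices $L(q,\ell)$ containing $f$ are good. Moreover, the primes $\ge5$ at which $f$ is singular without a rational double root have product at most $K$.

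First let $T^{1/2}<p\le T^2$. Then $f$ lies in a good lattice $L=L(p,\ell)$. After a change of variables, $L$ is given by $p\mid a_3$ and $p\mid a_4$. By \eqref{eq:linear}, $\Disc/p$ is an integer polynomial on $L$ which is nonzero modulo $p$. In a reduced basis, $L\cap T\cB$ lies in a box with sides $\asymp T/\lambda_i\ge T^\eta$. By the Schwartz--Zippel lemma, $p^2\mid\Disc$ on a proportion $O(T^{-\eta}+p^{-1})$ of this box. Summing over $p$ and $\ell$ gives $O(T^{5-\eta}\log T)$ forms.

Now let $p>T^2$. The squarefree part of $\Disc(f)$ is then $O(T^2)$. So it can be written as $uq$, where $0<|u|\le6K$ and $f$ lies in a good lattice $L(q,\ell)$. Fix $u,q,\ell$. We use Heath-Brown's square sieve \cite{HB}, with the set $\mathcal P$ of primes in $(T^{\eta/3},2T^{\eta/3}]$ not dividing $q$. For our forms $uq\Disc(f)$ is a nonzero square, so
\[
\sum_{r\in\mathcal P}\Bigl(\frac{uq\Disc(f)}r\Bigr)\ge\#\mathcal P-O(1).
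\]
By Stickelberger's theorem, $\bigl(\frac{\Disc(h)}r\bigr)=\mu(h)$ for $0\ne h\in V(\F_r)$. By \eqref{eq:zeta}, this symbol has mean zero on $V(\F_r)$. Square the displayed sum, sum it over $L\cap T\cB$, and apply \eqref{eq:good} to the off-diagonal terms. The number of our forms is
\[
\ll\frac{T^5}{q^2}\Bigl(\frac1{\#\mathcal P}+T^{2\eta/3-\eta}\Bigr)\ll\frac{T^{5-\eta/3+\epsilon}}{q^2}.
\]
Summing over $u,q,\ell$ gives $O(T^{5-\eta/5})$. \qed

\section{Almost prime discriminants}\label{sec:ap}

\subsection{The weighted sieve}
We need two cases of Richert's weighted sieve \cite{richert}. The second is numerically close, so we include the calculation.

\begin{lem}\label{lem:sieve}
Let $(r,\theta)$ be $(3,2/5)$ or $(2,11/20)$. Let $g$ be a fixed multiplicative function with $0\le g(p)<1$ and $g(p)=p^{-1}+O(p^{-2})$. Suppose that $c_n\ge0$ is supported on $1\le n\le X$, and that for some fixed $\delta>0$,
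\[
\sum_{q\le X^\theta}\mu^2(q)\Bigl|\sum_{q\mid n}c_n-g(q)Y\Bigr|\ll YX^{-\delta}.
\]
Then the $n$ with $\omega(n)\le r$ and no prime factor below $X^{\theta/4}$ have total weight $\gg Y/\log X$.
\end{lem}

\begin{proof}
Put $z=X^{\theta/4}$, $y=X^{9\theta/10}$ and $\lambda=r+1-10/(9\theta)\ge97/99$. For $n$ with no prime factor below $z$, let
\[
W(n)=\lambda-\sum_{p\mid n,\ p<y}\Bigl(1-\frac{\log p}{\log y}\Bigr),
\]
and let $W(n)=0$ otherwise. Then $W(n)\le\lambda$, and $W(n)>0$ implies that $\omega(n)<\lambda+\log X/\log y=r+1$.

We use the linear sieve \cite[Chapters 11 and 12]{FI}. Its lower bound function takes the value $\frac12e^\gamma\log3$ at $s=4$, and its upper bound function is $2e^\gamma/s$ for $0<s\le3$. Apply the lower bound to $(c_n)$ at level $X^\theta$, and the upper bound to the multiples of each $p\in[z,y)$ at level $X^\theta/p$. The remainders are covered by the hypothesis. Partial summation over $p$ gives
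\[
\sum_nc_nW(n)\ge\frac{e^\gamma Y}2\prod_{p<z}(1-g(p))\Bigl(\lambda\log3-\int_{1/4}^{9/10}\frac{1-10t/9}{t(1-t)}\,dt-o(1)\Bigr).
\]
The integral equals $\log\frac{18}5-\frac19\log\frac{15}2<1.06$, whereas $\lambda\log3>1.07$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:selmer} and \ref{thm:forms}}
Suppose that $f_0$ and $M$ are chosen so that, for a fixed $s$, the number $\Delta(f)=\Disc(f)/2^s$ is an integer coprime to $6$ for all $f\in\cF$. By Theorem \ref{thm:level}, Lemma \ref{lem:sieve} applies with $r=3$ to the values $|\Delta(f)|$, where we set $g(2)=g(3)=0$.

The values found have no prime factor up to $T^{1/2}$, so Proposition \ref{prop:tail} removes those which are not squarefree. A reducible form is a product $h_1h_2$ with $|h_1||h_2|\ll T$, and there are $O(T^4)$ of these. We are left with a set $\cF'$ of $\gg T^5/\log T$ irreducible forms for which $\Delta(f)$ is squarefree with at most three prime factors.

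Each $\PGL_2(\Q)$-orbit meets $\cF'$ in $O(1)$ points, by an argument like that of \cite[\S5]{ITTX}. Suppose that $f$ and $\gamma\circ f$ lie in $\cF'$, where $\gamma$ is a primitive integer matrix with $|\det\gamma|=k$. By the Smith normal form, some $\GL_2(\Z)$-translate of $f$ has $k\mid a_3$ and $k^2\mid a_4$. So $k^2\mid\Disc(f)$ by \eqref{eq:linear}, and hence $k^2\mid2^s$. The four roots of a form in $\cB$ are uniformly separated in $\PP^1(\mathbb C)$, and $\gamma$ carries one such quadruple to another. So the entries of $\gamma$ are $O(\sqrt k)$, which leaves $O(1)$ choices.

Take $T$ to be a small constant times $X^{1/6}$. Theorem \ref{thm:forms} follows with $M=6$, $s=0$ and $f_0=x^4+xy^3+y^4$, which has discriminant $229$.

For Theorem \ref{thm:selmer} we use the parametrization of Birch and Swinnerton-Dyer, as stated in \cite[Theorem 3.5]{BS2}. Call $f$ locally soluble if $z^2=f(x,y)$ has a nontrivial solution over every completion of $\Q$. Then $\Sel_2(E_{A,B})$ is in bijection with the $\PGL_2(\Q)$-classes of locally soluble $f\in V(\Z)$ with $(I,J)=(-48A,-1728B)$. The identity corresponds to the forms with a rational linear factor.

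We borrow the congruence class of \cite[\S5]{ITTX}:
\[
f_0=-x^4-38x^3y-12x^2y^2-8xy^3,\qquad M=2^{12}3^3.
\]
Here $I(f_0)=-48\cdot16$ and $J(f_0)=-1728\cdot16$. So for $f\in\cF$ we have $A=16a$ and $B=16(4b+1)$, with $a,b\in\Z$ and $a\equiv1\pmod3$. The curve $E=E_{A,B}$ has the model $y^2+y=x^3+ax+b$, of discriminant
\[
-64a^3-27(4b+1)^2=\Disc(f)/2^{20}.
\]
This is coprime to $6$, so we may take $s=20$. For $f\in\cF'$ it is squarefree, so it equals $\Disc(E)$. Also no prime has both $p^4\mid A$ and $p^6\mid B$, and $H(E)\ll T^6$.

Each $f\in\cF'$ is soluble over $\R$, because $a_0>0$. It is soluble over $\Q_2$, because $f(2,-1)\equiv2^8\pmod{2^{12}}$. For odd $p$ it is soluble over $\Q_p$, because $p^2\nmid\Disc(f)$; see \cite[Proposition 3.18]{BS2}. Thus $\cF'$ yields $\gg T^5/\log T$ distinct nontrivial Selmer elements. \qed

\subsection{Proof of Theorem \ref{thm:two}}
The root number is $w(E)=-\prod_pw_p(E)$. The local factor $w_2$ is a locally constant function of the Weierstrass coefficients over $\Q_2$ \cite[\S3]{DD2}. So we may fix $M=3\cdot2^s$, with $s\ge2$, such that $w_2(E_{A,B})w_2(E_{A,-B})$ takes a constant value $\tau$ for $A\equiv B\equiv1\pmod M$. In this class $D=4A^3+27B^2$ is coprime to $6$, and $D\equiv3\pmod4$.

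Suppose that $D$ is squarefree. At $p\mid D$ both curves have multiplicative reduction, with $w_p(E_{A,\pm B})=-\bigl(\frac{\pm6B}p\bigr)$. At all other odd primes they have good reduction. Hence
\[
w(E_{A,B})\,w(E_{A,-B})=\tau\Bigl(\frac{-1}{|D|}\Bigr)=-\tau\operatorname{sgn}(D).
\]
If $D$ has sign $\tau$, exactly one of the two curves therefore has root number $-1$. They have the same height and the same $D$.

Fix a nonzero smooth function $0\le\phi\le1$ with compact support in
\[
\{(a,b)\in\R^2:\ ab\ne0,\ \ \tau(4a^3+27b^2)>0,\ \ \max(4|a|^3,27b^2)<1/2\}.
\]
Let $c_n$ be the sum of $\phi(AX^{-1/3},BX^{-1/2})$ over the pairs in our class with $|D|=n$, and let $Y=\widehat\phi(0)X^{5/6}/M^2$.

For squarefree $q$ coprime to $6$, the solutions of $D\equiv0\pmod q$ are parametrized bijectively by $(A,B)=(-3t^2,2t^3)$. By Weil's bound, the exponential sum over them at frequency $(h,k)$ has size at most $2^{\omega(q)}q^{1/2}(q,h,k)^{1/2}$. Poisson summation, with the nonzero frequencies grouped by $e=(q,h,k)$, gives
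\begin{align*}
\sum_{q\mid n}c_n-\frac Yq&\ll\frac{X^{5/6}}{q^{3/2-\epsilon}}\sum_{e\mid q}e^{1/2}\Bigl(\frac q{eX^{1/3}}+\frac{q^2}{e^2X^{5/6}}\Bigr)\\
&\ll q^{2\epsilon}\bigl(X^{1/2}q^{-1/2}+q^{1/2}\bigr).
\end{align*}
The sum over $q\le X^{11/20}$ is $O(X^{33/40+2\epsilon})$, and $33/40<5/6$. So Lemma \ref{lem:sieve} gives $\gg X^{5/6}/\log X$ pairs for which $\omega(D)\le2$ and $D$ has no prime factor below $z=X^{11/80}$.

We remove the pairs with $p^2\mid D$ for some $p\ge z$. If $p\nmid A$, then $B$ lies in at most two classes modulo $p^2$. If $p\mid A$, then $p\mid B$. So each $p$ accounts for $O(X^{5/6}p^{-2}+X^{1/3})$ pairs, and the primes $p\le X^{2/5}$ account for $O(X^{5/6}/z+X^{11/15})$.

If $p>X^{2/5}$, then $27B^2-kp^2=-4A^3\ne0$ with $0<|k|\le X^{1/5}$. For fixed $A$ and $k$ there are $O(X^\epsilon)$ solutions $(B,p)$ in our range. This follows from the divisor bound in $\Q(\sqrt{3k})$, since only $O(\log X)$ units have size at most a fixed power of $X$. These primes therefore account for $O(X^{8/15+\epsilon})$ pairs.

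Thus $\gg X^{5/6}/\log X$ pairs have squarefree $D$, and they give distinct curves of root number $-1$. By the $p$-parity theorem \cite[Theorem 1.4]{DD1}, due to Monsky for $p=2$, such a curve has odd $p^\infty$-Selmer corank for every prime $p$. Since $\Sel_p(E)$ surjects onto $\Sel_{p^\infty}(E)[p]$, it is nonzero. \qed

\end{document}
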